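\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\L{\Lambda}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CU}{\mathcal U}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\fkg}{\mathfrak g}
\newcommand{\fkh}{\mathfrak h}
\newcommand{\fkn}{\mathfrak n}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
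\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Cartan matrices of perfect Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfect Kac-Moody group in characteristic $p$ has a root datum over $\BZ[\frac1p]$. We determine which root data occur: the necessary and sufficient condition is that the Cartan matrix satisfies $|a_{ij}|_p\le -a_{ji}$ for all $i\ne j$. In contrast with the finite-dimensional case, treated by Coulembier and Williamson, there are infinitely many such matrices already in rank two that cannot be rescaled to integral ones. For each root datum that occurs, we also construct an ind-projective flag variety and compute its Picard group and its ample cone.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\L=\BZ[\frac1p]$. By a \emph{perfect Kac-Moody group} we mean a group with a Tits system whose Borel subgroup and minimal parabolic subgroups are perfect affine group schemes over $k$ of the usual shape; see Definition \ref{def}. The characters of its torus form a free $\L$-module $X$. There are simple roots $\a_i\in X$ and simple coroots $\a_i^\vee\in\Hom(X,\L)$, indexed by a finite set $I$, and hence a Cartan matrix
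$$a_{ij}=\<\a_j,\a_i^\vee\>\in\L.$$

The standard examples are the perfections of reductive groups, the perfections of the complete Kac-Moody groups of Mathieu \cite{Mat}, and the Witt vector loop groups of split simply connected groups, whose flag varieties were constructed by Zhu \cite{Zhu} and Bhatt and Scholze \cite{BS}. All of them have integral Cartan matrices. In finite dimension there is no other possibility. Indeed, Coulembier and Williamson \cite[Theorem 4.2.1]{CW} showed that the finite root data over $\L$ correspond bijectively to the perfections of reductive groups.

This leaves the existence problem for infinite Weyl groups: which matrices over $\L$ are Cartan matrices of perfect Kac-Moody groups, and which of them have a flag variety? One reason to ask comes from the theory of Soergel bimodules. These are defined for very general Cartan matrices, whereas Kac-Moody flag varieties provide a geometric model only for the integral ones. The $q$-deformed affine Cartan matrix of Elias \cite{El}, for instance, was introduced with no geometric explanation.

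\subsection{} We solve the existence problem in every rank and every positive characteristic. A \emph{root datum over $\L$} consists of a free $\L$-module $X$ of finite rank and finite families $(\a_i)_{i\in I}$ in $X$ and $(\a_i^\vee)_{i\in I}$ in $\Hom(X,\L)$ such that $\<\a_i,\a_i^\vee\>=2$. No linear independence or symmetrizability is assumed. Let $|\cdot|_p$ be the $p$-adic absolute value, with $|p|_p=p\i$.

\begin{theorem}\label{0.1}
A root datum over $\L$ is the root datum of a perfect Kac-Moody group over $k$ if and only if
\[\tag{$*$} |a_{ij}|_p\le -a_{ji}\qquad\text{for all } i\ne j.\]
\end{theorem}

The condition compares the $p$-adic size of an entry with the real size of the transposed entry. For an integral matrix, it says that the off-diagonal entries are nonpositive and that $a_{ji}=0$ implies $a_{ij}=0$. These are the usual axioms of a generalized Cartan matrix. Over $\L$, condition $(*)$ is strictly stronger than those axioms.

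\subsection{} The groups that we construct have flag varieties with the expected properties.

\begin{theorem}\label{0.2}
Suppose that $(*)$ holds. Then the group $G$ in Theorem \ref{0.1} can be chosen so that $G/B$ is the set of $k$-points of an ind-scheme $\FL=\varinjlim_{w\in W}S_w$, on which $G$ acts by automorphisms, with the following properties.

(1) The Schubert variety $S_w$ is the perfection of a projective variety. It is the union of the cells $BvB/B$ for $v\le w$, and $BvB/B$ is a perfect affine space of dimension $\ell(v)$.

(2) Taking degrees on the curves $S_{s_i}$ gives an isomorphism $\Pic(\FL)\cong\L^I$.

(3) A line bundle on $\FL$ is ample on every $S_w$ if and only if all these degrees are positive.
\end{theorem}

The Weyl group $W$ is the reflection group defined by the Cartan matrix; see Proposition \ref{weyl}. For Witt vector affine flag varieties, the statements corresponding to (2) and (3) are due to He and Zhou \cite[\S3]{HZ}.

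\subsection{} Let us spell out the answer in rank two. A simple root is only defined up to a power of $p$, but the product $a_{12}a_{21}$ is an invariant of the group.

\begin{corollary}\label{0.3}
The values taken by $a_{12}a_{21}$ on perfect Kac-Moody groups with $I=\{1,2\}$ are the nonnegative integers and the numbers
$$\frac{de}{p^m},\qquad m\ge1,\quad d,e>p^m\text{ integers prime to }p.$$
They form a discrete subset of $\mathbb R$, whose smallest non-integral element is $p+2+p\i$.
\end{corollary}

In particular, there are infinitely many perfect Kac-Moody groups of rank two that are not perfections of ordinary Kac-Moody groups. For $p=2$, the first of the matrices
$$\begin{pmatrix}2&-3/2\\-5&2\end{pmatrix},\qquad\begin{pmatrix}2&-1/2\\-15&2\end{pmatrix}$$
occurs and the second does not, although they define isomorphic reflection representations over $\BQ$.

The case $d=e=p^m+1$ is, up to conjugation by a diagonal matrix, the matrix of Elias of type $\tilde A_1$ at $q^2=p^m$. His matrices of type $\tilde A_n$ at $q^2=p^m$ also satisfy $(*)$ after such a conjugation. We claim no novelty for this family. The idea of explaining it by lattices over a Frobenius-twisted field of Laurent series is, as we recall it, due to Yun and Zhu (unpublished).

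Theorem \ref{0.1} concerns existence only. A root datum does not determine the group in general, since the loop groups in equal and in mixed characteristic have the same root datum.

\subsection{} The proofs have three parts.

\begin{itemize}
\item To prove that $(*)$ is necessary, we use the lowest $p$-adic digit of $-a_{ij}$ to produce a function of weight $\a_i+|a_{ij}|_p\,\a_j$ on the pro-unipotent radical of the minimal parabolic subgroup $P_j$. We then show that $s_j$ sends this weight to a nonnegative combination of $\a_i$ and $\a_j$.

\item To prove that $(*)$ is sufficient, we unfold the Cartan matrix to an integral generalized Cartan matrix indexed by $I\times\BZ$. The minimal parabolic subgroups are then obtained from the fixed points of the shift of $\BZ$ composed with the Frobenius.

\item The resulting group acts on the fundamental representations of the unfolded Kac-Moody algebra. This embeds the Schubert varieties in products of projective spaces. We compute their Picard groups by comparison with Demazure varieties, as in \cite{HZ}, using the descent theorem of \cite{BS}.
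\end{itemize}

Folding by a diagram automorphism combined with a field automorphism goes back to Steinberg \cite{St}, and to H\'ee \cite{Hee} for Kac-Moody groups. M\"uhlherr \cite{Mu} used coverings of diagrams, possibly infinite, to construct twin buildings as fixed point sets. Huang and Li \cite{HL} used infinite unfoldings of non-symmetrizable integral matrices in the theory of cluster algebras. The additional point here is that the Frobenius gives the $n$-th sheet of the covering the weight $p^n$. This makes the folded group algebraic with a non-integral Cartan matrix, and it realizes every matrix allowed by the obstruction.

\section{Preliminaries}

\subsection{} All schemes over $k$ or $\BF_p$ are perfect, and we write $\BA^n$, $\BP^n$, $\BG_a$, $\BG_m$, $SL_2$ for the perfections of the usual objects. Thus the functions on $\BA^1$ are the finite linear combinations of the monomials $z^c$ with $c\in\L_{\ge0}$, and $\Pic(\BP^1)=\L$. A \emph{perfect group} is an affine group scheme over $k$ with perfect coordinate ring. A \emph{torus} is a perfect group isomorphic to some $\BG_m^n$.

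We use the following facts on affine group schemes over $k$ (see \cite[III, \S3, no.~7]{DG}). The quotient by a closed normal subgroup is affine, its coordinate ring is the ring of invariants, and the quotient map is surjective on $k$-points. It follows that the quotient of a perfect group by a perfect closed normal subgroup is perfect. It also follows that a function on a perfect group is determined by its values on $k$-points. We often denote a perfect group and its group of $k$-points by the same letter.

\subsection{} Our reference for Tits systems is \cite[IV, \S2]{Bou}.

\begin{definition}\label{def}
A \emph{perfect Kac-Moody group} is a group $G$ with a Tits system $(B,N,\{s_i\}_{i\in I})$, where $I$ is finite, together with identifications of $B$ and of each $P_i=B\cup Bs_iB$ with the $k$-points of a perfect group. We require that $B$ is a closed subgroup of each $P_i$ and that the following conditions hold.

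(1) We have $B=T\ltimes U$, where $T=B\cap N$ is a torus and $U$ is connected and pro-unipotent.

(2) For each $i$ there is a quotient map $q_i:P_i\to L_i$ whose kernel $U_i$ is contained in $U$, where $L_i$ is the perfection of a connected reductive group of semisimple rank one. It maps $T$ isomorphically onto a maximal torus and $B$ onto a Borel subgroup.
\end{definition}

We do not assume that $q_i$ splits, as it does not for Witt vector loop groups. Let $W=N/T$ be the Weyl group and $\dot s_i\in N$ a representative of $s_i$.

Let $X$ be the character group of $T$. Let $\a_i\in X$ be the root of $L_i$ belonging to $q_i(U)$, and let $\a_i^\vee$ be the corresponding coroot. We call $(X,(\a_i),(\a_i^\vee))$ the root datum of $G$. The automorphisms of $\BG_a$ are the maps $z\mapsto cz^{p^m}$. Hence another choice of reductive group with perfection $L_i$ replaces $(\a_i,\a_i^\vee)$ by $(p^m\a_i,p^{-m}\a_i^\vee)$ for some $m\in\BZ$. This changes neither the condition $(*)$ nor the products $a_{ij}a_{ji}$.

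We fix a homomorphism $\varphi_i:SL_2\to L_i$ attached to $\a_i$ and set
$$x_i(z)=\varphi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad y_i(z)=\varphi_i\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
Define $\chi_i:U\to\BG_a$ by $q_i(u)=x_i(\chi_i(u))$. It is a surjective homomorphism with kernel $U_i$. The element $\dot s_i$ acts on $X$ by $s_i(\mu)=\mu-\<\mu,\a_i^\vee\>\a_i$.

\subsection{} In \S\ref{flag} we need the following result of Bhatt and Scholze \cite[\S6]{BS}.

\begin{theorem}\label{descent}
Let $f:Y\to Y'$ be a proper surjective morphism between perfections of $k$-schemes of finite type, with connected geometric fibers. Then $f^*$ is fully faithful on vector bundles. Its essential image consists of the vector bundles that are trivial on every geometric fiber.
\end{theorem}

We also use that a universal homeomorphism of perfect schemes is an isomorphism \cite[\S3]{BS}.

\section{A bound on the denominators}\label{nec}

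In this section $G$ is a perfect Kac-Moody group. We fix $i\ne j$ in $I$ and put $a=-a_{ij}$ and $b=-a_{ji}$. We prove the ``only if'' part of Theorem \ref{0.1}.

\begin{theorem}\label{bound}
We have $|a|_p\le b$.
\end{theorem}

\subsection{} A function $f$ on a $T$-stable subgroup of $U$ has \emph{weight} $\mu\in X$ if $f(tut\i)=\mu(t)f(u)$. For example, $\chi_i$ has weight $\a_i$.

\begin{lemma}\label{transversal}
The restriction of $\chi_j$ to $U_i$ is nonzero.
\end{lemma}

\begin{proof}
Let $u\in B$. Since $\ell(s_is_j)=2$, we have $\dot s_i\i u\dot s_j=b_1\dot s_i\i\dot s_jb_2$ for some $b_1,b_2\in B$. Thus $u=(\dot s_ib_1\dot s_i\i)(\dot s_jb_2\dot s_j\i)$. Both factors lie in $P_i\cap P_j=B$. By Definition \ref{def}(2), $B\cap\dot s_iB\dot s_i\i=TU_i$, and likewise for $j$. So $B=TU_iU_j$ and $U=U_iU_j$. As $\chi_j$ is nonzero and vanishes on $U_j$, the lemma follows.
\end{proof}

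For $u\in U_i$, define a function $\theta_u$ on $P_i$ by $\theta_u(g)=\chi_j(g\i ug)$. For $h\in P_i$, $t\in T$ and $v\in U$ we have
\begin{equation}\label{theta}
\theta_{uu'}=\theta_u+\theta_{u'},\qquad\theta_{huh\i}(g)=\theta_u(h\i g),\qquad\theta_u(gtv)=\a_j(t)\i\theta_u(g).
\end{equation}
By the last identity, $\theta_u$ descends to $L_i$. Moreover, its pullback to $SL_2$ is a \emph{form of degree $a$} in the entries $\xi,\eta$ of the first column. By this we mean a linear combination of the monomials $\xi^{a-c}\eta^c$ with $c\in\L$ and $0\le c\le a$. Since $\theta_u(1)=\chi_j(u)$, Lemma \ref{transversal} shows that there is a nonzero form of degree $a$. Exchanging $i$ and $j$ as well, we get
\begin{equation}\label{sign}
a\ge0,\qquad b\ge0.
\end{equation}

\subsection{} The next lemma controls the weights of a $P_j$-module that is generated by a $B$-submodule. We use right actions $m\mapsto m^h$, and say that $m$ has weight $\mu$ if $m^t=\mu(t)m$ for $t\in T$.

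\begin{lemma}\label{weights}
Let $M$ be a rational right $P_j$-module, generated by a $B$-submodule $M_0$. Then every weight of $M$ has the form $\mu+c\a_j$, where $\mu$ is a weight of $M_0$ and $c\in\L_{\ge0}$.
\end{lemma}

\begin{proof}
Let $\nu$ be a weight of $M$. Choose a nonzero linear form $\lambda$ on $M$ with $\lambda(m^t)=\nu(t)\lambda(m)$ for all $m$ and $t$. There is a finite-dimensional $B$-submodule $E\subset M_0$ with $\lambda(E^h)\ne0$ for some $h\in P_j$. We take $E$ minimal with this property. Since $U$ is pro-unipotent, $E$ contains a $B$-stable hyperplane $E'$, and $U$ acts trivially on $E/E'$. Let $m\in E\setminus E'$ be a weight vector, of weight $\mu$.

Set $\psi(h)=\lambda(m^h)$. By the minimality of $E$, this is a nonzero function on $P_j$, and
$$\psi(uh)=\psi(h),\qquad\psi(tht')=\mu(t)\nu(t')\psi(h)\qquad(u\in U,\ t,t'\in T).$$
So $\psi$ descends to $L_j$. The big cell $q_j(B)y_j(k)$ is dense in $L_j$, hence $z\mapsto\psi(y_j(z))$ is a nonzero function on $\BA^1$. From $y_j(z)t=ty_j(\a_j(t)z)$ we obtain
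$$\nu(t)\,\psi(y_j(z))=\mu(t)\,\psi(y_j(\a_j(t)z)).$$
If $z^c$ is a monomial occurring in $\psi(y_j(z))$, then $\nu=\mu+c\a_j$.
\end{proof}

\subsection{Proof of Theorem \ref{bound}} By \eqref{sign} we may assume that $a>0$.

Suppose that $\a_i$ and $\a_j$ are proportional. Then $ab=4$. As $b$ is a positive element of $\L$, the number $b\,|b|_p$ is a positive integer. Hence $|a|_p\le|b|_p\i\le b$.

From now on, $\a_i$ and $\a_j$ are linearly independent. Put
$$C=\L_{\ge0}\,\a_i+\L_{\ge0}\,\a_j.$$
Choose $t_0\in T$ with $\a_i(t_0)=1$ and $\a_j(t_0)\ne1$. For $u\in U$, the element $\partial(u)=t_0ut_0\i u\i$ lies in $U_i$. Let
$$F_u=\sum_c f_c(u)\,\xi^{a-c}\eta^c$$
be the form given by $\theta_{\partial(u)}$. The $f_c$ are regular functions on $U$, almost all zero, and $f_0=(\a_j(t_0)-1)\chi_j$.

We let $u\in U$ act on forms by $(u\cdot F)(\xi,\eta)=F(\xi-\chi_i(u)\eta,\eta)$. Since $\partial(uv)=\partial(u)\cdot u\partial(v)u\i$, it follows from \eqref{theta} that
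\begin{equation}\label{cocycle}
F_{uv}=F_u+u\cdot F_v.
\end{equation}
Let $R\subset k[U]$ be the span of the monomials in $\chi_i$ and the $f_c$ with exponents in $\L_{\ge0}$. It is a perfect subalgebra. We claim that

\smallskip
(a) \quad $f_c$ has weight $\a_j+c\a_i$. The algebra $R$ is stable under conjugation by $B$, and its weights lie in $C$.
\smallskip

Indeed, $\partial(tut\i)=t\partial(u)t\i$ and $t\i y_i(z)=y_i(\a_i(t)z)t\i$. So \eqref{theta} gives
$$F_{tut\i}(1,z)=\a_j(t)F_u(1,\a_i(t)z).$$
This determines the weight of $f_c$, and shows that $R$ is $T$-stable with weights in $C$. For fixed $v\in U$, we have $F_{vuv\i}=F_v+v\cdot F_u+vu\cdot F_{v\i}$ by \eqref{cocycle}. The coefficients of the right-hand side, as functions of $u$, lie in $R$. Also $\chi_i(vuv\i)=\chi_i(u)$. This gives (a).

Let $\epsilon=|a|_p\i$. Then $\epsilon$ is an integral power of $p$ and $a=d\epsilon$, with $d$ a positive integer prime to $p$. Next we claim that

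\smallskip
(b) \quad The restriction of $f_\epsilon$ to $U_j$ is nonzero.
\smallskip

By Lemma \ref{transversal}, there is $u\in U_i$ with $f_0(u)\ne0$. Let $v\in U$ and $z=\chi_i(v)$. The commutator $u'=vuv\i u\i$ lies in $U_i\cap U_j$. The group $U_i$ acts trivially on forms, so applying \eqref{cocycle} to $u'uv=vu$ gives $F_{u'}=v\cdot F_u-F_u$. Therefore
$$f_\epsilon(u')=\sum_{0\le c<\epsilon}m_c\,f_c(u)\,z^{\epsilon-c},$$
where $m_c\in\BF_p$ is the coefficient of $\xi^{a-\epsilon}\eta^{\epsilon-c}$ in $(\xi-\eta)^{a-c}$. Since $(\xi-\eta)^a=(\xi^\epsilon-\eta^\epsilon)^d$, we have $m_0=-d\ne0$. Thus the sum is a nonzero function of $z$. As $\chi_i$ is surjective, $f_\epsilon(u')\ne0$ for some $v$. This gives (b).

Now $P_j$ acts on $k[U_j]$ by $f^h(u)=f(huh\i)$. Let $M_0$ be the image of $R$ in $k[U_j]$ and let $M$ be the $P_j$-submodule it generates. By (a) and Lemma \ref{weights}, the weights of $M$ lie in $C$. By (a) and (b), the restriction of $f_\epsilon^{1/\epsilon}$ is a nonzero element of $M$ of weight $\a_i+\epsilon\i\a_j$. The set of weights of $M$ is stable under $s_j$, so
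$$s_j(\a_i+\epsilon\i\a_j)=\a_i+(b-\epsilon\i)\a_j\in C.$$
Hence $b\ge\epsilon\i=|a|_p$. \qed

\section{Unfolding the Cartan matrix}\label{unf}

In the rest of the paper, we fix a root datum over $\L$ that satisfies $(*)$.

\subsection{} Let $\tilde I=I\times\BZ$ and $J_i=\{i\}\times\BZ$. Let $\g$ be the shift $(i,n)\mapsto(i,n+1)$. The following lemma is the only place in the construction where $(*)$ is used.

\begin{lemma}\label{unfold}
There is an integral generalized Cartan matrix $(\tilde a_{\iota\kappa})_{\iota,\kappa\in\tilde I}$ with the following properties.

(1) It is invariant under $\g$, and each row and each column has finitely many nonzero entries.

(2) We have $\tilde a_{\iota\kappa}=0$ if $\iota\ne\kappa$ lie in the same $J_i$.

(3) We have $\sum_{m\in\BZ}p^m\,\tilde a_{(i,m),(j,n)}=p^na_{ij}$ for all $i,j\in I$ and $n\in\BZ$.
\end{lemma}

\begin{proof}
Choose a total order on $I$. Let $i<j$, $a=-a_{ij}$ and $b=-a_{ji}$. We look for two sequences $(c_r)_{r\in\BZ}$ and $(c'_r)_{r\in\BZ}$ of nonnegative integers, with the same finite support, such that
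$$a=\sum_rc_rp^r,\qquad b=\sum_rc'_rp^{-r}.$$
Given these, we set $\tilde a_{(i,m),(j,n)}=-c_{m-n}$ and $\tilde a_{(j,n),(i,m)}=-c'_{m-n}$. Together with $\tilde a_{(i,m),(i,n)}=2\delta_{mn}$, this defines the required matrix.

By $(*)$, the numbers $a$ and $b$ are both zero or both positive. In the first case we take the zero sequences. In the second case write $|a|_p=p^{-r}$ and $|b|_p=p^{s}$, so that $ap^{-r}$ and $bp^s$ are positive integers prime to $p$.

If $s\le r$, we take the support $\{r\}$, with $c_r=ap^{-r}$ and $c'_r=bp^r$.

If $s>r$, then $(*)$ says that $ap^{-r}\ge p^{s-r}$ and $bp^s\ge p^{s-r}$. Both inequalities are strict, because the left-hand sides are prime to $p$. We take the support $\{r,s\}$, with
\[c_r=ap^{-r}-p^{s-r},\qquad c_s=1,\qquad c'_r=1,\qquad c'_s=bp^s-p^{s-r}.\qedhere\]
\end{proof}

\begin{remark}
For $p=2$ and $(a,b)=(\frac32,5)$, the unfolded Dynkin diagram is a doubly infinite chain whose edges are alternately of type $A_2$ and of type $G_2$.
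\end{remark}

Let $Q$ be the free abelian group with basis $(\b_\iota)_{\iota\in\tilde I}$, and $Q_+$ the monoid generated by this basis. Define $\<\b,h_\iota\>$ for $\b\in Q$ by linearity from $\<\b_\kappa,h_\iota\>=\tilde a_{\iota\kappa}$. Let $\b\mapsto\bar\b$ be the homomorphism $Q\to X$ that sends $\b_{(i,n)}$ to $p^n\a_i$. By Lemma \ref{unfold}(3),
\begin{equation}\label{fold}
\overline{\g\b}=p\bar\b,\qquad\sum_np^n\<\b,h_{(i,n)}\>=\<\bar\b,\a_i^\vee\>.
\end{equation}

\subsection{}\label{forms} Let $\fkg=\fkn^-\oplus\fkh\oplus\fkn^+$ be the Lie algebra over $\BQ$ with generators $e_\iota,f_\iota,h_\iota$ for $\iota\in\tilde I$, subject to the Chevalley-Serre relations for $(\tilde a_{\iota\kappa})$. It is graded by $Q$, with $e_\iota$ in degree $\b_\iota$, and $\g$ acts on it. We write $\mathrm U(\cdot)$ for enveloping algebras and $E^{(r)}=E^r/r!$.

Let $\CU^+$, $\CU^-$, $\CU^0$ be the subrings of $\mathrm U(\fkg)$ generated by the elements $e_\iota^{(r)}$, $f_\iota^{(r)}$, $\binom{h_\iota}{r}$ respectively, and let $\CU$ be the subring generated by all three. They are Hopf algebras over $\BZ$, and they are $\BZ$-forms of $\mathrm U(\fkn^+)$, $\mathrm U(\fkn^-)$, $\mathrm U(\fkh)$ and $\mathrm U(\fkg)$. The multiplication map $\CU^-\otimes\CU^0\otimes\CU^+\to\CU$ is bijective. For a finite index set, these facts are proved in \cite[\S4]{Ti}; see also \cite[Chapter 7]{Mar}. They extend to $\tilde I$ by passing to the direct limit over its finite subsets. In particular,
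\begin{equation}\label{saturated}
\CU\cap\mathrm U(\fkn^+)=\CU^+.
\end{equation}
Each homogeneous component $\CU^+_\b$ is free of finite rank.

For $j\in I$, consider the Verma module whose highest weight takes the value $1$ on $h_{(j,0)}$ and $0$ on all other $h_\iota$. We grade it by $Q$, with the highest weight vector $v_j$ in degree $0$. Its quotient by the maximal proper graded submodule is integrable. Let $V_{j,\BZ}=\CU^-v_j$ in this quotient. It is a graded lattice, stable under $\CU$.

We shall use the following standard fact (see \cite[II.1.20]{Ja}). Let $M$ be a lattice in an integrable $\mathfrak{sl}_2$-module over $\BQ$. Suppose that $M$ is the sum of its weight spaces and is stable under all $e^{(r)}$ and $f^{(r)}$. Then the group scheme $SL_{2,\BZ}$ acts on $M$, and the two root subgroups act by $\sum z^re^{(r)}$ and $\sum z^rf^{(r)}$. Since $SL_{2,\BZ}$ is flat, a map between such lattices is equivariant if it is so over $\BQ$.

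Thus each $\iota\in\tilde I$ gives an action $\varphi_\iota$ of $SL_{2,\BZ}$ on $V_{j,\BZ}$, and also on $\CU$ through the adjoint action. The action on $\CU$ is by Hopf algebra automorphisms, and the map $\CU\otimes V_{j,\BZ}\to V_{j,\BZ}$ is equivariant. By Lemma \ref{unfold}(2), the actions $\varphi_\iota$ for $\iota\in J_i$ commute with each other. By Lemma \ref{unfold}(1), any given element of $\CU$ or $V_{j,\BZ}$ is killed by almost all $e_\iota$ and $f_\iota$, and so is fixed by almost all $\varphi_\iota$.

\subsection{} Fix $i\in I$. Let $\fkn_i$ be the sum of the homogeneous components of $\fkn^+$ whose degree is not supported on $J_i$. It is an ideal of $\fkn^+$, and the $e_\iota$ with $\iota\in J_i$ span a complementary abelian subalgebra. For degree reasons, $\fkn_i$ is stable under the adjoint action of $e_\iota$ and $f_\iota$ for $\iota\in J_i$.

Put $\CU_i=\CU\cap\mathrm U(\fkn_i)$. By \eqref{saturated}, it is a saturated graded Hopf subalgebra of $\CU^+$. For $\delta\in Q_+$ supported outside $J_i$, let $\CU_i[\delta]$ be the sum of the components of $\CU_i$ whose degree agrees with $\delta$ outside $J_i$. It is stable under $\varphi_\iota$ for $\iota\in J_i$.

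\begin{lemma}\label{finite}
The lattice $\CU_i[\delta]$ has finite rank, and $\varphi_\iota$ acts trivially on it for almost all $\iota\in J_i$.
\end{lemma}

\begin{proof}
For $\kappa\notin J_i$, let $M_\kappa\subset\fkn_i$ be the span of the elements $\prod_{\iota\in J_i}(\operatorname{ad}e_\iota)^{r_\iota}(e_\kappa)$. By the Serre relations, such an element vanishes unless $r_\iota\le-\tilde a_{\iota\kappa}$ for all $\iota$. So $M_\kappa$ is finite-dimensional by Lemma \ref{unfold}(1). The Lie subalgebra generated by the $M_\kappa$ is normalized by all generators of $\fkn^+$, and hence equals $\fkn_i$. Therefore $\CU_i[\delta]\otimes\BQ$ is spanned by the finitely many products $M_{\kappa_1}\cdots M_{\kappa_r}$ with $\b_{\kappa_1}+\dots+\b_{\kappa_r}=\delta$. This proves the first assertion. The second follows, since each element of a basis is fixed by almost all $\varphi_\iota$.
\end{proof}

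\section{The minimal parabolic subgroups}\label{par}

Until \S\ref{general}, we assume that there are elements $\omega_j\in X$ with $\<\omega_j,\a_i^\vee\>=\delta_{ij}$. Then $X=X_0\oplus\bigoplus_j\L\omega_j$, where $X_0$ is the common kernel of the $\a_i^\vee$. Let $T$ be the torus with character group $X$.

\subsection{} For a perfect $\BF_p$-algebra $R$, let $\tilde U(R)$ be the group of formal sums
$$u=\sum_{\b\in Q_+}u_\b\in\prod_{\b\in Q_+}\CU^+_\b\otimes R\qquad\text{with }u_0=1\text{ and }\Delta(u)=u\otimes u.$$
The functor $\tilde U$ is represented by the perfection of the graded dual of $\CU^+\otimes\BF_p$. Its left multiplication actions on the graded quotient rings of $\CU^+$ of finite rank are unitriangular and jointly faithful. So $\tilde U$ is pro-unipotent.

Let $\Phi$ be the automorphism of $\tilde U$ induced by $Y\otimes r\mapsto\g(Y)\otimes r^p$. We define $U$ to be the subgroup of fixed points of $\Phi$, base changed to $k$. It is a pro-unipotent perfect group.

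The torus $T$ acts on $U$ by $t\cdot u=\sum\bar\b(t)u_\b$, because this formula commutes with $\Phi$ by \eqref{fold}. Similarly, let $\operatorname{ht}:Q\to\L$ be given by $\operatorname{ht}(\b_{(i,n)})=p^n$. Then $(z,u)\mapsto\sum z^{\operatorname{ht}(\b)}u_\b$ is a morphism $\BA^1\times U\to U$. It is the identity at $z=1$ and constant at $z=0$. So $U$ is connected. We set $B=T\ltimes U$.

The following elements of $U$ will be needed. Let $E\in\fkn^+$ be homogeneous. Suppose that all $E^{(r)}$ lie in $\CU^+$ and that the elements $\g^n(E)$ commute with each other. For $z$ in a perfect $k$-algebra $R$, put
\begin{equation}\label{exp}
\operatorname{Exp}(z,E)=\prod_{n\in\BZ}\ \sum_{r\ge0}\g^n(E)^{(r)}\otimes z^{rp^n}.
\end{equation}
Only finitely many factors contribute to a given degree. Each factor lies in $\tilde U(R)$, and $\Phi$ sends the $n$-th factor to the $(n+1)$-st. Hence $\operatorname{Exp}(z,E)\in U(R)$. We write $x_i(z)=\operatorname{Exp}(z,e_{(i,0)})$.

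\subsection{} Let $U_i\subset U$ be the closed subgroup of those $u$ whose components all lie in $\CU_i\otimes R$.

\begin{lemma}\label{semidirect}
We have $U=x_i(\BG_a)\ltimes U_i$.
\end{lemma}

\begin{proof}
Let $\pi:\CU^+\to\CU^+$ be the projection onto the components whose degree is supported on $J_i$. It is an idempotent Hopf algebra endomorphism that commutes with $\g$. So $U=\pi(U)\ltimes\ker(\pi|_U)$.

The image $\pi(\CU^+)$ is the divided power algebra on the $e_{(i,n)}$. Its group-like elements are the products $\prod_n\sum_re_{(i,n)}^{(r)}\otimes z_n^r$. Such a product is fixed by $\Phi$ if and only if $z_{n+1}=z_n^p$ for all $n$. Thus $\pi(U)=x_i(\BG_a)$.

On $\CU_i$, the map $\pi$ agrees with the counit $\varepsilon$. So $\pi$ is trivial on $U_i$. For the converse, let $S$ be the antipode, and consider the graded linear endomorphism
$$\rho(Y)=\sum Y_{(1)}\,S(\pi(Y_{(2)}))$$
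of $\CU^+$. For $Y\in\mathrm U(\fkn_i)$ and $Y'\in\pi(\CU^+)$ we have $\rho(YY')=\varepsilon(Y')Y$. These products span $\mathrm U(\fkn^+)$, so $\rho(\CU^+)\subset\CU^+\cap\mathrm U(\fkn_i)=\CU_i$. For group-like $u$ we have $\rho(u)=u\,\pi(u)\i$. Hence $\pi(u)=1$ implies $u=\rho(u)\in U_i$.
\end{proof}

\subsection{} Let $V_j=V_{j,\BZ}\otimes k$. The group $U$ acts on it, since a given vector is killed by almost all $\CU^+_\b$. We let $T$ act on the component of degree $\b$ by the character $\omega_j+\bar\b$. This makes $V_j$ a rational $B$-module. Let $V'$ be a direct sum of characters of $T$ that form a basis of $X_0$, with trivial action of $U$ and of all $\varphi_\iota$. Set
$$V=V'\oplus\bigoplus_{j\in I}V_j.$$

For a perfect $k$-algebra $R$ and $g\in SL_2(R)$, let $g^{(p^n)}$ be the matrix obtained by raising the entries of $g$ to the power $p^n$. We define
\begin{equation}\label{phi}
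\varphi_i(g)=\prod_{n\in\BZ}\varphi_{(i,n)}\bigl(g^{(p^n)}\bigr).
\end{equation}
By \S\ref{forms}, this is an action of $SL_2(R)$ on $V\otimes R$. By Lemma \ref{finite}, it is also an action on each factor of
$$\prod_\delta\CU_i[\delta]\otimes R=\prod_\b(\CU_i)_\b\otimes R.$$
The latter action respects the product and the coproduct. It commutes with $\Phi$, because
$$\Phi\circ\varphi_{(i,n)}(g)=\varphi_{(i,n+1)}(g^{(p)})\circ\Phi.$$
Therefore \eqref{phi} defines an action of $SL_2$ on the perfect group $U_i$.

\begin{proposition}\label{parabolic}
For each $i$ there is a perfect group $P_i=L_i\ltimes U_i$ with the following properties.

(1) The group $L_i$ is the perfection of a connected reductive group of semisimple rank one, with maximal torus $T$, root $\a_i$ and coroot $\a_i^\vee$.

(2) The preimage in $P_i$ of the Borel subgroup of $L_i$ attached to $\a_i$ is $B$.

(3) The action of $B$ on $V$ extends to a rational action of $P_i$, in which the subgroup $SL_2\subset L_i$ acts by \eqref{phi}.
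\end{proposition}

\begin{proof}
For $t\in T$ and $g\in SL_2$, let ${}^tg$ be the conjugate of $g$ by $\operatorname{diag}(\a_i(t),1)$. Both on $V$ and on $U_i$ we have

\smallskip
(a) \quad $\varphi_i(\operatorname{diag}(z,z\i))=\a_i^\vee(z)$ and $t\,\varphi_i(g)\,t\i=\varphi_i({}^tg)$.
\smallskip

Indeed, $\varphi_i(\operatorname{diag}(z,z\i))$ acts on the component of degree $\b$ of $V_j$ by the power of $z$ with exponent $\delta_{ij}+\sum_np^n\<\b,h_{(i,n)}\>$. By \eqref{fold}, this exponent is $\<\omega_j+\bar\b,\a_i^\vee\>$. The computation on $\CU_i$ is the same, without the terms $\delta_{ij}$ and $\omega_j$. The second identity can be checked on the two root subgroups of $SL_2(k)$. There it holds because conjugation by $t$ multiplies the operators $e_{(i,n)}^{(r)}$ and $f_{(i,n)}^{(r)}$ by $\a_i(t)^{rp^n}$ and $\a_i(t)^{-rp^n}$ respectively.

Let $T_i=\ker\omega_i$, so that $T=\a_i^\vee(\BG_m)\times T_i$. Put $L_i=SL_2\rtimes T_i$, where $t$ acts by $g\mapsto{}^tg$. We identify its diagonal torus with $T$. Choosing a $\BZ$-form of the character group of $T_i$ that contains $\a_i|_{T_i}$, we see that $L_i$ satisfies (1). By (a), $L_i$ acts on $U_i$ and on $V$, extending the actions of $T$. Let $P_i=L_i\ltimes U_i$.

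By \eqref{exp} and \eqref{phi}, the upper unitriangular matrix with entry $z$ acts on $V$ as $x_i(z)$ does, and on $U_i$ as conjugation by $x_i(z)$. So (2) follows from Lemma \ref{semidirect}.

For (3), we must check that for $u\in U_i$, the element $\varphi_i(g)\cdot u$ acts on $V$ as $\varphi_i(g)\circ u\circ\varphi_i(g)\i$. Any vector of $V$ lies in a finite-dimensional subspace that is stable under all $\varphi_\iota$ with $\iota\in J_i$. This subspace is killed by almost all $\CU_i[\delta]$. The assertion thus follows from the equivariance of the maps $\CU_i[\delta]\otimes V_{j,\BZ}\to V_{j,\BZ}$.
\end{proof}

\subsection{}\label{faithful} Let $y_i(z)$ and $\dot s_i$ be the images in $L_i$ of $\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The subgroup $SL_2\subset L_i$ fixes $v_j$ for $j\ne i$. It acts on the span of $v_i$ and $f_{(i,0)}v_i$ by the standard representation, since only the factor with $n=0$ in \eqref{phi} acts nontrivially there. Consider the point
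$$o=(kv_j)_{j\in I}\in\prod_{j\in I}\BP(V_j).$$
It is fixed by $B$ and not by $\dot s_i$. As $P_i=B\cup B\dot s_iB$, its stabilizer in $P_i$ is $B$.

It follows that $B$ and all the $P_i$ have the same kernel $K$ on $V$, which we regard as a perfect subgroup. On the span of $V'$ and the $v_j$, the torus $T$ acts faithfully and $U$ acts trivially. So $K\subset U$. For $u\in x_i(z)U_i$ we have $uf_{(i,0)}v_i=f_{(i,0)}v_i+zv_i$. So $K\subset U_i$ for all $i$.

We now replace $U$, $U_i$, $B$, $P_i$ by their quotients by $K$, keeping the notation. Proposition \ref{parabolic} remains true, and the groups of $k$-points become subgroups of $GL(V)$.

\section{The Tits system}\label{tits}

\subsection{} Let $G\subset GL(V)$ be the subgroup generated by $B$ and the $P_i$. Let $N$ be the subgroup generated by $T$ and the $\dot s_i$. Each $\dot s_i$ normalizes $T$, and $\dot s_i^2\in T$. So every element of $N$ can be written as $\dot s_{i_1}\cdots\dot s_{i_r}t$ with $t\in T$.

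Let $\sigma_i$ be the automorphism $\prod_{\iota\in J_i}\varphi_\iota\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of $\CU$. It comes from an automorphism of $\fkg$ and commutes with $\g$. It sends elements of degree $\b$ to elements of degree
$$\tilde s_i(\b)=\b-\sum_{\iota\in J_i}\<\b,h_\iota\>\b_\iota.$$
For $Y\in\CU$, we have $\dot s_iY\dot s_i\i=\sigma_i(Y)$ as operators on $V$. Moreover, $\dot s_i$ sends homogeneous vectors of $V_j$ to homogeneous vectors.

\begin{lemma}\label{root}
Let $n\in N$ and $i\in I$. Write $n\i=\dot s_{i_1}\cdots\dot s_{i_r}t$ and put $\b=\tilde s_{i_1}\cdots\tilde s_{i_r}(\b_{(i,0)})$. Then either $\b\in Q_+$ and $n\i x_i(k)n\subset U$, or $-\b\in Q_+$ and $n\i y_i(k)n\subset U$.
\end{lemma}

\begin{proof}
Since $T$ normalizes $x_i(k)$ and $y_i(k)$, we may assume that $t=1$. Let $\sigma=\sigma_{i_1}\cdots\sigma_{i_r}$. Then $\sigma(e_{(i,0)})$ and $\sigma(f_{(i,0)})$ are nonzero elements of $\fkg$ of degrees $\b\ne0$ and $-\b$. So one of them lies in $\fkn^+$; call it $E$.

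Its divided powers lie in $\CU\cap\mathrm U(\fkn^+)=\CU^+$. The element $\g^m(E)$ equals $\sigma(e_{(i,m)})$ in the first case and $\sigma(f_{(i,m)})$ in the second, so the $\g^m(E)$ commute with each other. Thus $\operatorname{Exp}(z,E)\in U$ is defined. It acts on $V$ as $n\i x_i(z)n$ in the first case, and as $n\i y_i(z)n$ in the second.
\end{proof}

\begin{proposition}\label{BN}
The subgroups $B$ and $N$, together with the classes $s_i$ of the $\dot s_i$, form a Tits system in $G$, and $B\cap N=T$.
\end{proposition}

\begin{proof}
The groups $B$ and $N$ generate $G$, because $P_i=B\cup B\dot s_iB$. We first check that

\smallskip
(a) \quad $B\cap N=T$.
\smallskip

Let $u\in U\cap N$ and let $v\in V_j$ be a nonzero homogeneous vector. Since $u\in N$, the vector $uv$ is homogeneous. Since $u\in U$, its component in the degree of $v$ is $v$. So $uv=v$. As $u$ also acts trivially on $V'$, we get $u=1$, and (a) follows.

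The elements $\dot s_i$ and $y_i(1)$ move the $i$-th coordinate of $o$ and fix the others. Hence the $s_i$ are distinct elements of order two that generate $N/T$, and $\dot s_iB\dot s_i\i\not\subset B$. The remaining axiom is

\smallskip
(b) \quad $\dot s_iBn\subset BnB\cup B\dot s_inB$ for all $n\in N$.
\smallskip

We have $B=TU_i\,x_i(k)$, and $\dot s_i$ normalizes $TU_i$. So $\dot s_iBn\subset B\dot s_ix_i(k)n$. In the first case of Lemma \ref{root}, this gives
\begin{equation}\label{up}
\dot s_iBn\subset B\dot s_inB.
\end{equation}
In the second case, the Bruhat decomposition of $SL_2(k)$ gives $\dot s_ix_i(k)\subset By_i(k)\cup B\dot s_iy_i(k)$, and we have $y_i(k)n\subset nB$. This proves (b).
\end{proof}

The Weyl group $W=N/T$ is the expected one. Let $(\epsilon_j)_{j\in I}$ be the standard basis of $\BQ^I$.

\begin{proposition}\label{weyl}
The formula $s_i(\epsilon_j)=\epsilon_j-a_{ij}\epsilon_i$ defines a faithful action of $W$ on $\BQ^I$.
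\end{proposition}

\begin{proof}
Suppose that $\dot s_{i_1}\cdots\dot s_{i_r}\in T$. This element preserves the lines spanned by $v_j$ and by $f_{(j,0)}v_j$. Comparing degrees, we see that $\tilde s_{i_1}\cdots\tilde s_{i_r}$ fixes each $\b_{(j,0)}$. It commutes with $\g$, so it is the identity. Thus $W$ acts on $Q$, with $s_i$ acting as $\tilde s_i$. By Lemma \ref{unfold}(3), the map $Q\to\BQ^I$, $\b_{(j,n)}\mapsto p^n\epsilon_j$, intertwines $\tilde s_i$ with the reflection in the statement. So $W$ acts on $\BQ^I$ as claimed.

Let $w\ne1$, and choose $i$ with $\ell(s_iw)<\ell(w)$. Then $s_iBw\not\subset Bs_iwB$ by \cite[IV, \S2, no.~4]{Bou}. So \eqref{up} fails, and $w\i(\b_{(i,0)})\in-Q_+$ by Lemma \ref{root}. Hence the coordinates of $w\i(\epsilon_i)$ are nonpositive, and $w$ acts nontrivially.
\end{proof}

\subsection{Proof of Theorem \ref{0.1}}\label{general} The condition $(*)$ is necessary by Theorem \ref{bound}. Suppose that it holds. If the elements $\omega_j$ exist, then Propositions \ref{parabolic} and \ref{BN} show that $G$ is a perfect Kac-Moody group with the given root datum.

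In general, let $X^\sharp=X\oplus\bigoplus_{j\in I}\L\omega_j$, where the $\omega_j$ are new basis vectors. We keep the roots $\a_i\in X$ and extend the coroots by $\<\omega_j,\a_i^\vee\>=\delta_{ij}$. The Cartan matrix is unchanged, so we obtain a perfect Kac-Moody group $G^\sharp$ with torus $T^\sharp$. The inclusion $X\subset X^\sharp$ gives a surjection $T^\sharp\to T$, whose kernel $Z$ is a torus. All the $\a_i$ are trivial on $Z$. So $Z$ acts by scalars on each $V_j$, and it is central in $G^\sharp$. Dividing $G^\sharp$, its Tits system and its minimal parabolic subgroups by $Z$, we get a perfect Kac-Moody group with root datum $(X,(\a_i),(\a_i^\vee))$. \qed

\subsection{Proof of Corollary \ref{0.3}} The product $a_{12}a_{21}$ is nonnegative by $(*)$, and every nonnegative integer is attained by an integral generalized Cartan matrix. Now consider negative $a_{12},a_{21}\in\L$ whose product is not an integer. We can write $-a_{12}=dp^r$ and $-a_{21}=ep^{-r-m}$, with $m\ge1$ and $d,e$ positive integers prime to $p$. Then $(*)$ reads $e\ge p^m$ and $d\ge p^m$, and equality is impossible. Every matrix over $\L$ with diagonal entries $2$ comes from a root datum, so the first assertion follows from Theorem \ref{0.1}. The second follows from $de/p^m\ge p^m+2+p^{-m}$, which bounds $m$ on any bounded interval. \qed

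\section{Flag varieties and line bundles}\label{flag}

\subsection{} Dividing by the central torus $Z$ in \S\ref{general} does not change $G/B$. So in proving Theorem \ref{0.2}, we may work with the group $G\subset GL(V)$ of Proposition \ref{BN}. The stabilizer of $o$ in $G$ contains $B$ and none of the $\dot s_i$. By the description of the parabolic subgroups of a Tits system, it equals $B$. We identify $G/B$ with the orbit of $o$.

Let $\underline w=(s_{i_1},\dots,s_{i_r})$ be a reduced expression of $w\in W$, and let $\Supp(w)=\{i_1,\dots,i_r\}$. The map $P_i\to P_i/B=\BP^1$ has sections locally in the Zariski topology, since $L_i\subset P_i$. So we can form the Demazure variety
$$D_{\underline w}=P_{i_1}\times^B\cdots\times^BP_{i_r}/B.$$
It is an iterated, locally trivial $\BP^1$-bundle. In particular it is connected and is the perfection of a proper $k$-scheme.

The $V_j$ are rational $P_i$-modules. Hence $(g_1,\dots,g_r)\mapsto g_1\cdots g_r\,o$ defines a morphism from $D_{\underline w}$ to $\prod_j\BP(E_j)$, for suitable finite-dimensional subspaces $E_j\subset V_j$. Let $S_w$ be its image, with the reduced structure. It is closed, so it is the perfection of a projective variety. We have
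$$S_w(k)=P_{i_1}\cdots P_{i_r}/B=\bigsqcup_{v\le w}BvB/B.$$
Thus $S_w$ depends only on $w$, and $S_v$ is closed in $S_w$ for $v\le w$. We set $\FL=\varinjlim S_w$. An element of $G$ acts linearly on the $V_j$ and maps each Schubert variety into another one. So it acts on $\FL$ by an automorphism.

\begin{lemma}\label{fibers}
The morphism $\pi_{\underline w}:D_{\underline w}\to S_w$ has connected geometric fibers.
\end{lemma}

\begin{proof}
The locus where the geometric fiber is connected is constructible, so it is enough to consider $k$-points. We use induction on $r$, the case $r=0$ being trivial. Write $w=s_iw'$ with $i=i_1$. Then $\pi_{\underline w}$ is the composite of two proper surjections
$$P_i\times^BD_{\underline w'}\longrightarrow P_i\times^BS_{w'}\longrightarrow S_w.$$
The first has connected fibers by induction, so it suffices to treat the second. Its fiber over $x$ is $\{gB\in P_i/B;\ g\i x\in S_{w'}\}$. By $P_i$-equivariance, we may assume that $x=vB$ with $v\le w'$ and $s_iv>v$. Then $g\i x$ lies in $BvB/B$ for $g\in B$, and in $Bs_ivB/B$ for $g\in P_i\setminus B$. So the fiber is $\BP^1$ if $s_iv\le w'$, and a point otherwise.
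\end{proof}

\subsection{} Let $\mathscr L_j$ be the pullback to $\FL$ of $\mathcal O(1)$ on $\BP(V_j)$. By \S\ref{faithful}, the curve $S_{s_i}\cong P_i/B$ projects isomorphically onto a line in $\BP(V_i)$, and to a point in $\BP(V_j)$ for $j\ne i$. We use this line to normalize degrees on $S_{s_i}$. Then
\begin{equation}\label{degree}
\deg(\mathscr L_j|_{S_{s_i}})=\delta_{ij}.
\end{equation}
The Picard group of a perfect scheme is a $\L$-module, so $\mathscr L_j^\lambda$ is defined for all $\lambda\in\L$.

\begin{proposition}\label{pic}
Taking degrees on the curves $S_{s_i}$ gives an isomorphism $\Pic(S_w)\cong\L^{\Supp(w)}$.
\end{proposition}

\begin{proof}
The map is surjective by \eqref{degree}. For injectivity, we argue as in \cite[\S3]{HZ}. For $1\le m\le r$, let $C_m\subset D_{\underline w}$ be the curve formed by the points $(1,\dots,g,\dots,1)$, with $g\in P_{i_m}$ in the $m$-th position. It maps isomorphically onto $S_{s_{i_m}}$. We claim that

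\smallskip
(a) \quad A line bundle on $D_{\underline w}$ that has degree $0$ on every $C_m$ is trivial.
\smallskip

Forgetting the last factor makes $D_{\underline w}$ a locally trivial $\BP^1$-bundle over the Demazure variety $D'$ of $(s_{i_1},\dots,s_{i_{r-1}})$, and $C_r$ is one of the fibers. As $D'$ is connected, the line bundle has degree $0$ on every geometric fiber, and so is trivial there. By Theorem \ref{descent}, it is the pullback of a line bundle on $D'$. The latter has degree $0$ on the curves $C_1,\dots,C_{r-1}$ of $D'$. So (a) follows by induction.

Now let $\mathscr L\in\Pic(S_w)$ have degree $0$ on each $S_{s_i}\subset S_w$. By (a), $\pi_{\underline w}^*\mathscr L$ is trivial. By Lemma \ref{fibers} and the full faithfulness in Theorem \ref{descent}, $\mathscr L$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{0.2}} For (1), it remains to identify the cells. The set $BwB/B$ is the complement in $S_w$ of the $S_v$ with $v<w$, so it is open. Its preimage in $D_{\underline w}$ is
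$$Bs_{i_1}B\times^B\cdots\times^BBs_{i_r}B/B\cong\BA^r.$$
The map from this preimage to $BwB/B$ is proper, and it is bijective on $k$-points because $\underline w$ is reduced. Hence it is a universal homeomorphism of perfect schemes, and thus an isomorphism.

For (2), note that every $S_w$ contains $o$ and has only constant global functions. After trivializing line bundles at $o$, we therefore get $\Pic(\FL)=\varprojlim\Pic(S_w)$. By Proposition \ref{pic}, this is $\L^I$, with basis $(\mathscr L_j)_{j\in I}$.

For (3), let $\mathscr L=\bigotimes_j\mathscr L_j^{\lambda_j}$. If $\mathscr L$ is ample on each $S_{s_j}$, then all $\lambda_j$ are positive by \eqref{degree}. Conversely, suppose that all $\lambda_j$ are positive, and choose $m\ge0$ such that all $p^m\lambda_j$ are integers. Then $\mathscr L^{p^m}|_{S_w}$ is the restriction of an ample line bundle on $\prod_j\BP(E_j)$ to the closed subscheme $S_w$. So $\mathscr L$ is ample on $S_w$. \qed

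\begin{thebibliography}{Bou}

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[CW]{CW} K. Coulembier and G. Williamson, \emph{Perfecting group schemes}, arXiv:2206.05867.

\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson, Paris, 1970.

\bibitem[El]{El} B. Elias, \emph{Quantum Satake in type A. Part I}, J. Comb. Algebra \textbf{1} (2017), 63--125; arXiv:1403.5570.

\bibitem[HZ]{HZ} X. He and R. Zhou, \emph{On the connected components of affine Deligne-Lusztig varieties}, Duke Math. J. \textbf{169} (2020), 2697--2765.

\bibitem[H\'ee]{Hee} J.-Y. H\'ee, \emph{Construction de groupes tordus en th\'eorie de Kac-Moody}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{310} (1990), 77--80.

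\bibitem[HL]{HL} M. Huang and F. Li, \emph{Unfolding of acyclic sign-skew-symmetric cluster algebras and applications to positivity and $F$-polynomials}, Adv. Math. \textbf{340} (2018), 221--283; arXiv:1609.05981.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., Providence, 2003.

\bibitem[Mar]{Mar} T. Marquis, \emph{An introduction to Kac-Moody groups over fields}, EMS Textbooks in Mathematics, European Mathematical Society, Z\"urich, 2018.

\bibitem[Mat]{Mat} O. Mathieu, \emph{Construction d'un groupe de Kac-Moody et applications}, Compositio Math. \textbf{69} (1989), 37--60.

\bibitem[M\"u]{Mu} B. M\"uhlherr, \emph{Locally split and locally finite twin buildings of 2-spherical type}, J. Reine Angew. Math. \textbf{511} (1999), 119--143.

\bibitem[St]{St} R. Steinberg, \emph{Variations on a theme of Chevalley}, Pacific J. Math. \textbf{9} (1959), 875--891.

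\bibitem[Ti]{Ti} J. Tits, \emph{Uniqueness and presentation of Kac-Moody groups over fields}, J. Algebra \textbf{105} (1987), 542--573.

\bibitem[Zhu]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. (2) \textbf{185} (2017), 403--492.

\end{thebibliography}

\end{document}
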